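\documentclass[aps,pre,preprint,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\title{Number and maximal width of frozen domains in coupled chaotic
bistable oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rings of coupled Lorenz oscillators break up into two-phase domains, and
narrow domains stop oscillating. At the canonical parameters and unit
coupling, we prove that every arrangement of domains of four to seven sites
is a stable stationary state, so that a large ring has more than $1.29^N$
frozen states. Among arrangements with widths of at least four, stability
sets an upper limit on the width that is independent of $N$. Near the Hopf
threshold we find this limit to within one site for a general class of
bistable oscillators. The oscillations are absorbed at the domain walls,
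and broad time scales are not required.
\end{abstract}
\pacs{05.45.Xt, 47.54.-r}
\maketitle

Diffusive coupling can bring oscillators to rest. This is known for units
with different frequencies \cite{aek} and for identical units that settle
at different points \cite{bareli,kvk}. When each unit already has two stable
equilibria, weakly coupled lattices have exponentially many stable patterns,
obtained by continuation from the uncoupled limit \cite{keener,ms}. Chaotic
bistable units such as the Lorenz oscillator \cite{lorenz} fall outside this
theory, since all their equilibria are unstable.

Nevertheless, stationary patterns are seen in chains of Lorenz oscillators
\cite{jw,bpp,park} and in nonlocally coupled rings \cite{omel}. Park
\cite{park} found numerically that a ring splits into domains confined to
the two lobes of the attractor, that narrow domains freeze while wide ones
pulsate, and that frozen domains appear to have a maximal width. The effect
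was attributed to the broad time scales of the chaotic motion. The closest
rigorous work is that of Josi\'c and Wayne \cite{jw}. For $r=27$ and coupling
through $x$ alone, they proved that there are infinitely many stationary
states. With computer assistance they also showed that one state of period
four remains stable when it is repeated around arbitrarily long rings.

To our knowledge, neither the stability of irregular patterns nor a limit on
the width has been established. In this paper we prove both, uniformly in the
size of the ring and at the parameters simulated in Ref.~\cite{park}. We then
derive a sharp law for the width, which identifies the property of the single
oscillator that is responsible. No simulation is used. All decimals below are
rounded values of the explicit expressions given.

The system is a ring of $N\ge3$ oscillators,
\begin{equation}\label{ring}
\dot u_i=f(u_i)+\epsilon(u_{i+1}+u_{i-1}-2u_i),
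\end{equation}
and for the Lorenz oscillator $f=(\sigma(y-x),\,rx-y-xz,\,xy-bz)$ with
$\sigma=10$, $b=8/3$. The field commutes with
$S=\operatorname{diag}(-1,-1,1)$, and the lobes surround the foci $C$ and
$SC$. A {\em pattern} is a nonconstant sequence of signs $s_i$. Its maximal
runs of equal signs are the {\em domains}, and $L$ is the largest domain
width. A bond between two domains is a {\em wall}, and its ends are
{\em wall sites}. A stationary state is {\em frozen} if all its eigenvalues
have negative real part, and {\em unstable} if one has positive real part.

{\bf Result I.} {\em Let $r=28$ and $\epsilon=1$. Every pattern whose widths
are all at least $4$ is realized by a stationary state with
$\operatorname{sign}x_i=s_i$, constructed below.

(a) If $L\le7$, this state is frozen. It attracts all initial data lying
within a fixed distance of it at every site, and these solutions stay
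confined to their lobes. The distance is independent of $N$ and of the
pattern. For large $N$ there are more than $1.29^N$ such states.

(b) There is a constant $W$, independent of $N$ and of the pattern, such that
the state is unstable if $L>W$.}

We first describe the mechanism. Write $u_i=C+\delta_i$ if $s_i=+$ and
$u_i=S(C+\delta_i)$ if $s_i=-$. Put $S_{ij}=S$ across a wall and $S_{ij}=1$
on other bonds. With $A=Df(C)$ and $B(\delta)=Df(C+\delta)-A$, the stationary
equation and the Jacobian are
\begin{gather}
f(C+\delta_i)+\epsilon\sum_{j=i\pm1}\big[S_{ij}(C+\delta_j)-C-\delta_i\big]=0,
\label{stat}\\
(J\phi)_i=\big(A+B(\delta_i)-2\epsilon\big)\phi_i
+\epsilon\sum_{j=i\pm1}S_{ij}\phi_j .
\end{gather}
Let $\lambda=\alpha+i\omega$, $\omega>0$, be the unstable eigenvalue of $A$,
and label its mode by $+$. Separating this mode from the others at every site
gives $J=\left(\begin{smallmatrix}J_+&P\\Q&J'\end{smallmatrix}\right)$.
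Since $J$ is real, it suffices to study eigenvalues $\nu$ with
$\Omega=\im\nu\ge0$. Whenever $\nu-J'$ is invertible, $\nu$ is an eigenvalue
exactly when the Schur complement
\begin{equation}\label{T}
(Ta)_i=\big(\nu-\lambda+2\epsilon-B_{++}(\delta_i)\big)a_i
-\epsilon\sum_{j=i\pm1}(S_{ij})_{++}\,a_j-(Ea)_i,
\qquad E=P(\nu-J')^{-1}Q,
\end{equation}
is singular.

A bond inside a domain passes on the amplitude $a_j$ with the factor $1$.
A wall passes it on with the factor $\kappa=S_{++}$, and for the Lorenz
oscillator $|\kappa|\approx0.16$. The damping is the same for both kinds of
bond. Thus a wall absorbs, because the two foci oscillate in different
directions of phase space. This suggests the classical critical size
$\pi\sqrt{\epsilon/\alpha}$ of a growing, diffusing population between
absorbing boundaries \cite{ks}. The proofs below make this picture exact.

To construct the states of Result I, put $x=\sqrt{72}\,X$, $y=\sqrt{72}\,Y$,
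$z=27+10Z$, and let $|\cdot|$ be the maximum norm on three-vectors. Then
$C=(1,1,0)$ and $f(C+\delta)=A\delta+\frac12B(\delta)\delta$, where
\begin{gather*}
A=\begin{pmatrix}-10&10&0\\1&-1&-10\\7.2&7.2&-8/3\end{pmatrix},\qquad
G=(2-A)^{-1}=\frac1{5116}
\begin{pmatrix}258&140&-300\\-202&168&-360\\86.4&475.2&78\end{pmatrix},\\
B(\delta)\phi=\big(0,\,-10(\delta_X\phi_Z+\delta_Z\phi_X),\,
7.2(\delta_X\phi_Y+\delta_Y\phi_X)\big).
\end{gather*}
The norm of $G$ is below $1/7$. In this paragraph and the next, displacements
and residuals are quoted in units of $10^{-5}$. As an approximate profile next
to a wall we take
\begin{equation}
\begin{aligned}
d_1&=(-14158,\,1514,\,-25378),& d_2&=(804,\,2368,\,-467),\\
d_3&=(131,\,77,\,225),& d_4&=(-4,\,-18,\,13),
\end{aligned}
\end{equation}
and $d_j=0$ for $j\ge5$. Let $d_0=S(C+d_1)-C$. The residuals
$R_j=(A-2)d_j+\frac12B(d_j)d_j+d_{j-1}+d_{j+1}$ are
\[
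R_1=(-2,3.8,5.5),\quad R_2=(5,-1.5,1.8),\quad R_3=(-2,-3.0,-5.7),\quad
R_4=(-1,-3.0,5.9),
\]
with $R_5=d_4$ and $R_j=0$ for $j\ge6$.

Let $i$ be site number $j$ of a domain of width $n\ge4$, let $k=n+1-j$, and put
$\delta_i=d_j+d_k+h_i$. At $h=0$ the residual of Eq.~(\ref{stat}) is
$\mathcal R_i=R_j+R_k+B(d_j)d_k$. At a wall site one must add $Sd_{n'}$, where
$n'$ is the width of the adjoining domain. The term $|B(d_j)d_k|$ is at most
$18$ for $\{j,k\}=\{1,4\}$, at most $27$ for $\{2,3\}$, and at most $6$
otherwise. Hence $|\mathcal R_i|\le48$. Equation (\ref{stat}) becomes
\begin{equation}\label{fix}
h_i=G\Big[\mathcal R_i+\sum_{l=i\pm1}S_{il}h_l+B(d_j+d_k)h_i
+\tfrac12B(h_i)h_i\Big].
\end{equation}
On the ball $\max_i|h_i|\le20$, the three components of the bracket have
Lipschitz constants $2$, $5.96$ and $3.14$. The right side therefore has
Lipschitz constant below $0.64$. Since $48/7+0.64\times20<20$, there is a
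unique solution in this ball, and it has the required signs. Away from wall
sites, Eq.~(\ref{fix}) also gives
$6.7|h_i|\le|\mathcal R_i|+|h_{i-1}|+|h_{i+1}|$. Define
\[
t_1=20,\quad t_2=9,\quad t_3=t_4=4,\quad t_j=4\cdot5^{5-j}\ \ (j\ge5).
\]
The quantity $6.7t_j-t_{j-1}-t_{j+1}$ is at least $36,13,18,22$ for
$j=2,3,4,5$ and is positive afterwards. So $t_j+t_k$ is a supersolution, and
the maximum principle gives $|h_i|\le t_j+t_k$.

In ordinary units, then, $|\delta_i-d_1|\le3.8\times10^{-4}$ at wall sites.
Also $|\delta_i|\le0.0247$ at the second site from a wall, and
$|\delta_i|\le0.0047$ further inside.

Next we estimate the terms of Eq.~(\ref{T}). The characteristic polynomial of
$A$ is $p(\nu)=\nu^3+\frac{41}3\nu^2+\frac{304}3\nu+1440$. Its roots are
$\lambda_+=\lambda=0.093956+10.194505i$, $\lambda_-=\bar\lambda$ and
$\lambda_0=-13.854578$, with eigenvectors
\[
v_m=\big(1,\ 1+\lambda_m/10,\ -\lambda_m(\lambda_m+11)/100\big).
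\]
The dual vectors have $(Y,Z)$ components $\beta_m(-(\lambda_m+b)/10,\,1)$,
where $\beta_m=-100/p'(\lambda_m)$. Thus $\beta_+=0.167510+0.229194i$,
$\beta_0=-0.335020$, and
\begin{equation}\label{entries}
\begin{aligned}
B_{ml}(\delta)&=\beta_m\big[(\lambda_m+b)(\delta_Z+\delta_Xv_{lZ})
+7.2(\delta_Y+\delta_Xv_{lY})\big],\\
(S+1)_{ml}&=2\beta_mv_{lZ}.
\end{aligned}
\end{equation}
From now on we replace $v_0$ by $\frac32v_0$. This multiplies the entries
$(\pm,0)$ by $\frac32$ and divides the entries $(0,\pm)$ by $\frac32$.
Exchanging the labels $+$ and $-$ conjugates an entry. The symbol $\|\cdot\|$
denotes the Euclidean norm, or its operator norm, in this basis.

By Eq.~(\ref{entries}), the entries $++$, $+-$, $+0$, $0+$, $00$ of
$B(\delta)$ are bounded by $|\delta|$ times $12.5$, $6.9$, $10$, $8.7$, $6.8$,
respectively. Hence its contributions to $J_+$, $P$ and $Q$ have norm at most
$12.5|\delta|$, and its contribution to $J'$ has norm at most $20|\delta|$.
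We also have
\begin{equation}\label{V}
B_{++}(d_2)=0.0395+0.0880i,\quad B_{++}(d_3)=-0.0029+0.0163i,\quad
|B_{++}(d_4)|<0.00056 .
\end{equation}
At each wall we pass to the even and odd combinations of the two wall sites.
Apart from $B(\delta_i-d_1)$, the on-site and cross-wall terms then combine
into the matrices $K^{e,o}=B(d_1)\pm S$ of Table~\ref{tabK}.

\begin{table}[h]
\caption{Matrix elements at a wall.}\label{tabK}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $B(d_1)$ & $S$ & $K^e$ & $K^o$\\ \hline
$++$ & $0.4547-1.6224i$ & $-0.1325+0.0895i$ & $0.3223-1.5329i$ & $0.5872-1.7119i$\\
$+-$ & $0.7342-0.6690i$ & $-0.1781+0.8537i$ & $0.5561+0.1847i$ & $0.9124-1.5227i$\\
$+0$ & $0.6821-0.5218i$ & $-0.1987-0.2719i$ & $0.4834-0.7937i$ & $0.8809-0.2499i$\\
$0+$ & $-0.7927+0.6356i$ & $-0.4596+0.5095i$ & $-1.2522+1.1451i$ & $-0.3331+0.1261i$\\
$00$ & $-0.9095$ & $-0.7350$ & $-1.6445$ & $-0.1745$
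\end{tabular}
\end{ruledtabular}
\end{table}

Bonds inside a domain do not mix the modes, so $P$ and $Q$ are block diagonal
with respect to wall pairs and single sites. Let $\hat w_i=1$ at wall sites
and $\hat w_i=7|\delta_i|$ elsewhere. The table gives $P=\hat w\tilde P$ and
$Q=\tilde Q\hat w$ with $\|\tilde P\|\le2.01$ and $\|\tilde Q\|\le1.82$.

Write $\nu-J'=D-M$, where $D$ is diagonal. Its entries, for $m=-,0$, are
$\nu+2-\lambda_m-K^{e,o}_{mm}$ at wall pairs and $\nu+2-\lambda_m$ elsewhere.
The remainder $M$ consists of the bonds inside domains, of norm at most $2$,
and a block diagonal part of norm at most $1.71$. For $\re\nu\ge0$ and
$\Omega\ge0$, all entries of $D$ have modulus at least
$\Gamma=\min(\Omega+8.48,\,|15.85+i\Omega|)$. Therefore $\nu-J'$ is invertible
and
\begin{equation}\label{E}
|\langle a',Ea\rangle|\le\mathcal E\,\|\hat wa'\|\,\|\hat wa\|,\qquad
\mathcal E=\frac{3.66}{\Gamma-3.71}.
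\end{equation}
We have $\mathcal E\le0.77$, $0.287$, $0.266$ for $\Omega\ge0$, $8$, $9$,
respectively.

We can now prove part (a). Let $\re\nu\ge0$. Multiply $(Ta)_i$ by $\bar a_i$
and by the phase that makes $\nu+2-\lambda-B_{++}(\delta_i)$ positive. Summing
over $i$ and using $|\kappa|<0.16$ and Eq.~(\ref{E}), we obtain
\begin{equation}\label{form}
\|a\|\,\|Ta\|\ge\sum_i\mu(i)|a_i|^2-2{\sum_i}'|a_i||a_{i+1}| .
\end{equation}
The primed sum omits the walls. By Eq.~(\ref{V}), Table~\ref{tabK} and
$|h_i|\le2\times10^{-4}$, we may take for $\mu(i)$ at wall sites, second sites
and all other sites, respectively,
\begin{align*}
\mu_1&=|1.451+i(\Omega-8.572)|-0.164-\mathcal E,\\
\mu_2&=|1.863+i\max(10.27-\Omega,0)|-0.03\,\mathcal E,\\
\mu_3&=|1.903+i\max(10.19-\Omega,0)|-0.001 .
\end{align*}

The form in Eq.~(\ref{form}) splits into one tridiagonal form for each domain,
and the lowest eigenvector of each is symmetric. Put $U=\mu_2-1/\mu_1$ and
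$U'=\mu_3-1/U$. Gaussian elimination from the two ends, with positive pivots,
shows that the form is positive definite for $n=4,5,6,7$ if, respectively,
\[
U>1,\qquad \mu_3U>2,\qquad U'>1,\qquad \mu_3U'>2 .
\]
Table~\ref{tabm} shows that all four conditions hold for every $\Omega\ge0$.
Hence $J$ has no eigenvalue with $\re\nu\ge0$.

\begin{table}[h]
\caption{Lower bounds valid on each range of $\Omega$.}\label{tabm}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\Omega$ & $\mu_1$ & $\mu_2$ & $\mu_3$ & $U$ & $U'$\\ \hline
$[0,8]$        & 0.62 & 2.91 & 2.89 & 1.29 & 2.11\\
$[8,9]$        & 0.99 & 2.24 & 2.24 & 1.22 & 1.42\\
$[9,9.4]$      & 1.08 & 2.04 & 2.05 & 1.11 & 1.15\\
$[9.4,9.7]$    & 1.23 & 1.93 & 1.96 & 1.11 & 1.06\\
$[9.7,9.9]$    & 1.40 & 1.89 & 1.92 & 1.17 & 1.06\\
$[9.9,\infty)$ & 1.53 & 1.85 & 1.90 & 1.19 & 1.06
\end{tabular}
\end{ruledtabular}
\end{table}

Only finitely many forms occur, so $(\nu-J)^{-1}$ is bounded in $\re\nu\ge0$
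uniformly in $N$ and in the pattern. Since $\|J\|$ is also bounded,
$\|e^{tJ}\|\le c_1e^{-c_2t}$ with uniform constants. In the maximum norm, the
entries of $e^{tJ}$ within a distance $c_3t$ of the diagonal contribute
$O(te^{-c_2t})$. The other entries come from terms of order above $c_3t$ in the
exponential series, and their sum tends to zero when $c_3$ is large. So
$e^{tJ}$ halves the maximum norm at some fixed time. The nonlinearity is local
and quadratic, and the uniform basin of attraction and the confinement follow.

The number of patterns with widths $4$ to $7$ is the trace of the $N$th power
of a primitive transfer matrix. Its leading eigenvalue solves
$\sum_{n=4}^7t^{-n}=1$ and exceeds $1.29$. This completes part (a).

We turn to the upper limit on the width. A single long plateau of an unstable
state is known to produce eigenvalues near the absolute spectrum of that state
\cite{ss}. Here the number of walls is unbounded and $J$ is not normal, so we
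need a statement that is uniform in the rest of the ring. We will show that
each integer width has its own disk of possible eigenvalues, and that the
disks do not overlap.

Put $\zeta=(\nu-\lambda)/\epsilon=2\cos\theta-2$. Let $V_j$ $(j\ge1)$ be
complex numbers that vanish for $j>3$, and let $e_j>0$ decay exponentially. On
a domain of width $n$, define
\[
(T_na)_j=(2+\zeta-V_j-V_{n+1-j})a_j-a_{j-1}-a_{j+1},\qquad a_0=a_{n+1}=0,
\]
and $w_j^2=e_j+e_{n+1-j}$. Let $T_0$ be the direct sum of the $T_n$ over all
domains. Let $\psi$ and $\chi$ solve $(2-V_j)a_j=a_{j-1}+a_{j+1}$, with
$\psi_0=0$ and with $\psi_j=j-\xi$, $\chi_j=1$ for $j\ge3$. This defines the
constant $\xi$, and we put $\ell_n=n+1-2\xi$.

{\bf Lemma.} {\em Suppose that $|\psi_j|$ is nondecreasing, that
$0<\rho\le\frac12$, and that
\begin{gather}
|\langle a',(T/\epsilon-T_0)a\rangle|\le\|wa'\|\,\|wa\|
\quad\text{for $\zeta$ in a fixed disk about $0$},\label{H0}\\
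\gamma=1-\re V_1-e_1>0,\qquad
2\sum_{j\ge2}\big(e_j+\max(\re V_j,0)\big)\Big(j-1+\frac1\gamma\Big)<1,
\label{H1}\\
\sum_{j\ge1}e_j|\psi_j|\Big(\sup_{k\ge1}|\chi_k|+\frac2\rho|\psi_j|\Big)<1 .
\label{H2}
\end{gather}
Then there are $\zeta_0>0$ and $L_0$, independent of $N$ and of the pattern,
with the following properties. Every eigenvalue with $|\zeta|<\zeta_0$
satisfies
\begin{equation}\label{disk}
|m\pi/\theta-\ell_n|<\rho
\end{equation}
for some integer $m\ne0$ and some width $n$ in the pattern. If $L\ge L_0$,
some eigenvalue satisfies Eq.~(\ref{disk}) with $m=1$ and $n=L$.}

By Eq.~(\ref{H0}), the operator $T_0+t(T/\epsilon-T_0)$ is invertible for all
$t\in[0,1]$ provided that
\begin{equation}\label{small}
T_n\ \text{is invertible and}\ \ \|wT_n^{-1}w\|<1
\end{equation}
for each width $n$ present. We claim that, for small $\zeta$,
Eq.~(\ref{small}) can fail only where Eq.~(\ref{disk}) holds.

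First let $\zeta=0$, and put
$F=\sum_{j<n}|a_{j+1}-a_j|^2+\gamma(|a_1|^2+|a_n|^2)$. By the Cauchy--Schwarz
inequality, $|a_j|^2$ and $|a_{n+1-j}|^2$ are at most $(j-1+1/\gamma)F$.
Equation (\ref{H1}) then gives $\re\langle a,T_na\rangle>\|wa\|^2$ for
$a\ne0$, which implies Eq.~(\ref{small}) for every $n$. Hence, if the claim
is false along a sequence $\zeta\to0$, the corresponding widths $n$ must tend
to infinity.

For small $\zeta$, continue $\psi$ and $\chi$ to solutions of
$(2+\zeta-V_j)a_j=a_{j-1}+a_{j+1}$ such that $\psi_0=0$ and, for $j\ge3$,
\[
\psi_j=\frac{\sin\theta(j-\xi(\zeta))}{\sin\theta},\qquad
\chi_j=\cos\theta(j-\xi(\zeta)).
\]
The function $\xi(\zeta)$ is analytic, $\xi(0)=\xi$, and the Wronskian is $1$.
Put $\ell_n(\zeta)=n+1-2\xi(\zeta)$. On the left half of the domain, the
solutions that are even or odd about its center are multiples of $\chi+g\psi$,
where
\begin{equation}\label{g}
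g=\sin\theta\,\cot\frac{m\pi-\theta\ell_n(\zeta)}2 .
\end{equation}
Here $m$ is any odd integer for the even solution, and any even integer for
the odd one. In each of the two sectors, the kernel of $T_n^{-1}$ for $j\le k$
is $\psi_j(\chi_k+g\psi_k)$, up to a factor at most $1$ at a central site.

The weights decay exponentially, whereas $\psi_j$ and $\chi_j$ are
$O(je^{|\theta|j})$. Dominated convergence in the Hilbert--Schmidt norm and
the monotonicity of $|\psi_j|$ at $\zeta=0$ give
\[
\limsup\|wT_n^{-1}w\|\le\sum_je_j|\psi_j|
\Big(\sup_k|\chi_k|+|\psi_j|\limsup|g|\Big),
\]
with the larger of the two values of $|g|$ on the right. By Eq.~(\ref{H2}),
failure of Eq.~(\ref{small}) thus requires $|g|$ to stay above a constant
greater than $2/\rho$ along a subsequence. Since $\sin\theta\to0$, the
cotangent in Eq.~(\ref{g}) must diverge. For a suitable $m$ we therefore have
$g=2(1+o(1))/(m\pi/\theta-\ell_n(\zeta))$. This gives Eq.~(\ref{disk}), and
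$m\ne0$ because $n\to\infty$. The claim follows, and with it the first
assertion of the Lemma.

For the second assertion, take the circle $|\pi/\theta-\ell_L|=\rho$ with $L$
large. The numbers $\ell_n$ are spaced by integers and $\rho\le\frac12$, so no
point of the circle satisfies Eq.~(\ref{disk}) with $m=1$. Other values of $m$
are excluded because all widths are at most $L$. By the argument principle,
$\det T$ and $\det T_0$ have equally many zeros inside the circle. The
determinant of $T_L$ vanishes where $\pi/\theta=\ell_L(\zeta)$, and by
Rouch\'e's theorem this happens inside the circle. The Lemma is proved.

To obtain part (b), we evaluate $E$ near $\nu=\lambda$, where $\Gamma>18.6$.
Replacing $(D-M)^{-1}$ by $D^{-1}$ makes an error of the form (\ref{E}), with
the constant
\[
\frac{3.66\times3.71}{18.6\,(18.6-3.71)}<0.05 .
\]
The remaining operator $PD^{-1}Q$ is block diagonal. With $\delta_i$ replaced
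by $d_1$, each wall pair contributes to $-T$ the even and odd terms
\[
K_{++}+\sum_{m=-,0}\frac{K_{+m}K_{m+}}{\lambda+2-\lambda_m-K_{mm}}
=\begin{cases}0.3750-1.4926i&(K=K^e),\\0.5937-1.8637i&(K=K^o).\end{cases}
\]
Both lie within $0.216$ of $V_1=0.484-1.678i$. Restoring $\delta_i$ costs at
most $0.006$. So the total error at a wall site is below $0.28$ for small
$\zeta$.

We take $V_2=B_{++}(d_2)$ and $V_3=B_{++}(d_3)$. At the other sites, $E$
contributes at most $(12.5^2/18.6+0.05\times49)|\delta_i|^2\le11|\delta_i|^2$
to $w_i^2$. The diagonal terms contribute $12.5(t_j+t_k)$, and $0.00056$ for
each of $j,k$ that equals $4$. Thus Eq.~(\ref{H0}) holds with
\[
e_1=0.28,\qquad e_2=0.01,\qquad e_3=e_4=0.0015,\qquad
e_j=0.0006\cdot5^{5-j}\ \ (j\ge5).
\]
Then $\gamma=0.236$, and the sum in Eq.~(\ref{H1}), with its factor $2$, is
below $0.6$.

The recursion for $\psi$ starts as a multiple of
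\[
0,\quad 1,\quad 1.516+1.678i,\quad 2.120+3.156i,\quad 2.781+4.609i .
\]
Dividing by the slope $0.661+1.453i$ gives $\xi=0.650+0.389i$. The moduli
$|\psi_j|$ increase, with $|\psi_1|<0.627$ and $|\psi_j|<j-0.58$ for $j\ge2$.
Also $\chi_2=1-V_3$ and $\chi_1=0.965-0.120i$, so $|\chi_k|<1.01$. For
$\rho=\frac12$, the terms $j=1,2,3,4$ and $j\ge5$ of Eq.~(\ref{H2}) add up to
at most
\[
0.618+0.095+0.039+0.076+0.070<0.9 .
\]
The Lemma gives an eigenvalue $\nu=\lambda+O(L^{-2})$, uniformly in $N$ and
in the pattern. Since $\re\lambda>0$, this proves part (b).

The same argument extends to other bistable oscillators, and near a Hopf
threshold it gives the maximal width itself. Let $f$ be a smooth field in any
dimension that depends smoothly on $r$, commutes with a linear involution $S$,
and has an equilibrium $C\ne SC$. Suppose that a simple pair
$\alpha\pm i\omega$, $\omega>0$, of eigenvalues of $A$ is imaginary at
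$r=r_H$, while the other eigenvalues have negative real part. Let $v$ and
$\tilde v$ be the right and left eigenvectors for $i\omega$, with
$\tilde v\cdot v=1$. At $r=r_H$ define
\begin{gather*}
\kappa=\tilde v\cdot Sv,\qquad \eta=\tilde v\cdot D^2f(C)[d,v],\qquad
d=A^{-1}(C-SC),\\
c=1-2\re\frac1{1-\eta},\qquad
\rho_0=\frac{2|\kappa|}{|1-\eta|\,(|1-\eta|-|\kappa|)} .
\end{gather*}
The number $\epsilon\eta$ is the shift of the Hopf eigenvalue caused by the
displacement of a wall site.

{\bf Result II.} {\em Assume $\re\eta+|\kappa|<1$ and
$\rho_0<\rho\le\frac12$. Let $\alpha>0$, and let $\epsilon>0$, $|r-r_H|$ and
$\alpha/\epsilon$ be sufficiently small, with thresholds independent of $N$.
Every pattern has exactly one stationary state with all $\delta_i$ small. With
$\Lambda=\pi\sqrt{\epsilon/\alpha}$, this state is
\[
\text{frozen if }L\le\Lambda+c-\rho,\qquad
\text{unstable if }L\ge\Lambda+c+\rho .
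\]
For the Lorenz oscillator, it is frozen if $L\le\Lambda+0.4$ and unstable if
$L\ge\Lambda+0.7$, and every frozen state of the ring is one of these states.}

Since $A$ is invertible, the contraction principle solves Eq.~(\ref{stat})
uniquely and uniformly in $N$. It gives
$\delta_i=\epsilon k_id+O(\epsilon^2+\epsilon|r-r_H|)$, where $k_i$ is the
number of walls adjoining site $i$. Where $k_i=0$, Eq.~(\ref{stat}) gives
$|\delta_i|\le O(\epsilon)\max|\delta_{i\pm1}|$. By iteration,
$|\delta_i|\le(c_4\epsilon)^j$ at the $j$th site from the nearest wall. The
blocks of $P$ and $Q$ obey a bound of the same form. The inverse of $\nu-J'$
is bounded near $\nu=\lambda$ and in the quadrant $\re\nu\ge0$, $\Omega\ge0$.

Consequently, for any fixed $\tau>0$, Eq.~(\ref{H0}) holds for small enough
$\epsilon$ and $|r-r_H|$ with
\[
V_1=\eta,\qquad V_2=V_3=0,\qquad e_1=|\kappa|+\tau,\qquad
e_j=\tau2^{-j}\ \ (j\ge2).
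\]
Here $\psi_j=j-1+1/(1-\eta)$ and $\chi_j=1$ for $j\ge1$, so $\re\ell_n=n-c$.
Fix $\rho'\in(\rho_0,\rho)$. For small $\tau$, Eq.~(\ref{H1}) follows from
$\re\eta+|\kappa|<1$, and Eq.~(\ref{H2}) with radius $\rho'$ follows from
$\rho'>\rho_0$.

An eigenvalue has $\re\nu\ge0$ exactly when $\re\zeta\ge-\pi^2/\Lambda^2$.
If $\theta=m\pi/\ell$ is small and $\im\ell$ is bounded, then
\begin{equation}\label{rez}
-\re\zeta=\Big(\frac{m\pi}{\re\ell}\Big)^2\big(1+O(|\theta|^2)\big).
\end{equation}
Suppose that $L\ge\Lambda+c+\rho$. The Lemma gives an eigenvalue with $m=1$
and $\re\ell>\Lambda+\rho-\rho'$. For large $\Lambda$ it is unstable by
Eq.~(\ref{rez}).

Suppose instead that $L\le\Lambda+c-\rho$, and decrease $\zeta_0$ if
necessary. By the Lemma, an eigenvalue with $|\zeta|<\zeta_0$ has
$0<\re\ell<\Lambda-(\rho-\rho')$. If $|\theta|>2\pi/\Lambda$, it is stable by
Eq.~(\ref{rez}). Otherwise the relative error in Eq.~(\ref{rez}) is
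$O(\Lambda^{-2})$, while the relative margin is of order
$(\rho-\rho')/\Lambda$, so it is again stable.

There remains the region $|\zeta|\ge\zeta_0$, $\re\zeta\ge-\pi^2/\Lambda^2$.
For large $\Lambda$ we have there, with a fixed margin,
\[
|2+\zeta|>2,\qquad |2+\zeta-k\eta|>2-k+k|\kappa|\quad(k=1,2).
\]
Thus $T/\epsilon$ is a symmetric, strictly diagonally dominant matrix plus a
term whose norm tends to zero, and it is invertible. This proves the general
statement.

For the Lorenz oscillator, $r_H=470/19$ and $\omega^2=b(\sigma+r_H)=1760/19$.
With $C=(q,q,r-1)$ one finds $d_z=-2(\sigma+1)/\sigma$,
$qd_x=-\omega^2/\sigma$ and $q(d_x+d_y)=bd_z$. The characteristic polynomial
at a point $(x,y,z)$ is
\[
p=(\nu+\sigma)\big[(\nu+1)(\nu+b)+x^2\big]-\sigma\big[(r-z)(\nu+b)-xy\big].
\]
The number $\eta$ is the derivative of its root $i\omega$ in the direction
$d$, and $\kappa=2\lambda(\lambda+\sigma+1)/p'(\lambda)-1$. With
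$\Theta=\sigma+b+1$, this gives
\begin{align*}
\kappa&=-\frac b{\Theta+i\omega}=-0.1304+0.0919i,\\
\eta&=\frac{(\sigma+i\omega)\omega^2/\sigma+(\sigma+1)(2b+i\omega)}
{i\omega(\Theta+i\omega)}=0.4496-1.4669i .
\end{align*}
Hence $\re\eta+|\kappa|<0.61$, $c=0.5516$ and $\rho_0=0.1447$. The choice
$\rho=0.148$ gives the stated bounds.

To see that there are no other frozen states, take any stationary state and a
site where the convex function $H=x^2+y^2+(z-r-\sigma)^2$ is largest. The
coupling cannot increase $H$ there, so $\nabla H\cdot f\ge0$, that is,
$\sigma x^2+y^2+bz^2\le b(r+\sigma)z$. All sites are therefore bounded
uniformly in $N$. Then $f(u_i)=O(\epsilon)$, and each $u_i$ is within
$O(\epsilon)$ of $0$, $C$ or $SC$. The Jacobian is within $O(\epsilon)$ in
norm of a block diagonal matrix with three kinds of blocks. If some site is
near the origin, the isolated positive eigenvalue of $Df(0)$ persists and the
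state is unstable. The uniform states $C$ and $SC$ are unstable because
$\alpha>0$. This completes the proof of Result II.

The general part of Result II depends on $f$ only through its first and
second derivatives at the foci. We may therefore add $-\beta\|u-C\|^2(u-C)$ to
the Lorenz field near $C$, with $\beta$ large, and add the mirror term near
$SC$. We may also change the field at will, symmetrically, away from the foci.
The Hopf bifurcation becomes supercritical, and the oscillator acquires two
nearly harmonic limit cycles with a single period. Its frozen domains obey the
same law, with the same constants. Broad time scales are thus not necessary
for these states.

The Chua oscillator shows the opposite case. Its Jacobian is the same matrix
$A$ in both outer zones $|x|>1$, and $S=-1$. Formally $\kappa=-1$ and $\eta=0$,
so the walls do not absorb. Indeed, any stationary state with all $|x_i|>1$
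inherits the eigenvalues of $A$ through uniform perturbations. For the
parameters of Ref.~\cite{park}, the characteristic polynomial is
$\nu^3+\frac{191}{35}\nu^2+\frac{90}7\nu+\frac{3744}{35}$, which has roots with
positive real part because $\frac{191}{35}\cdot\frac{90}7<\frac{3744}{35}$.
For every $\epsilon$ and $N$, a frozen Chua state must therefore hold at least
one oscillator in the middle zone, although the time scales are broad. This is
consistent with the stronger coupling that was needed to freeze this system.

In summary, we have proved that the Lorenz ring at $r=28$, $\epsilon=1$ has
exponentially many frozen states, and that in the family constructed a
sufficiently wide domain causes instability in any surroundings. Near the Hopf
threshold, the frozen states are classified up to at most one undecided width,
and the maximal width is $\pi\sqrt{\epsilon/\alpha}+O(1)$. The cause is
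absorption at the walls, which is measured by two numbers computed at a focus
of the single oscillator. At $r=28$ we have not evaluated $W$, and we have not
treated widths below $4$ or decided those from $8$ to $W$. The motion of the
pulsating domains also remains open.

\end{document}
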